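\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lcx}{\leq_{\text{\rm cx}}}
\newcommand{\lst}{\leq_{\text{\rm st}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\numberwithin{equation}{section}
\journal{\phantom{.}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Muirhead inequality for convex orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.\ Komisarski and T.\ Rajba (2018) generalized an inequality of I.\ Ra\c{s}a on Bernstein
polynomials to a Muirhead type inequality for convolutions of stochastically ordered
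distributions. We give a short, self-contained proof of their theorem in its full generality.
The Ra\c{s}a type inequality for two distributions says that the integral of a convex function
against a convolution product is convex in the exponents along the lines parallel to $e_i-e_j$.
The theorem follows from this and from symmetry, by an induction which lowers one partial sum
at a time. No pairing of permutations, coupling of long sums or polynomial identity is needed.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Write $b_{n,i}(x)=\binom ni x^i(1-x)^{n-i}$, $0\leq i\leq n$, for the Bernstein basis of degree $n\in\N$.
The following statement was a long-standing conjecture of I.\ Ra\c{s}a.

\begin{theorem}[\cite{MRW}]\label{th:Rasa}
For every continuous convex function $\varphi\colon[0,1]\to\R$ and all $x,y\in[0,1]$,
\[
\sum_{i,j=0}^n\bigl(b_{n,i}(x)-b_{n,i}(y)\bigr)\bigl(b_{n,j}(x)-b_{n,j}(y)\bigr)\,
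\varphi\left(\tfrac{i+j}{2n}\right)\geq0.
\]
\end{theorem}

The first proof is due to J.\ Mrowiec, T.\ Rajba and S.\ W\k{a}sowicz \cite{MRW}, and an elementary
one to U.\ Abel \cite{Abel}. A.\ Komisarski and T.\ Rajba \cite{KR1} then showed that
$\mu*\nu\lcx\frac12(\mu*\mu+\nu*\nu)$ for any two stochastically ordered distributions with finite
first moments; Theorem~\ref{th:Rasa} is the binomial case. This relation is the convolution analogue
of $xy\leq\frac12(x^2+y^2)$. The main result of \cite{KR1}, stated below as Theorem~\ref{th:main}, is
the corresponding analogue of Muirhead's inequality \cite{Muirhead}.

We know of two proofs of that result. The one in \cite{KR1} has three steps. First, a minimal
counterexample argument joins the two tuples of exponents by a chain of unit transfers passing only
through non-increasing tuples. Next, for each transfer the permutations are matched in pairs. Finally,
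for each pair four sums of random variables are built on one probability space and compared. The later
proof by the same authors \cite{KR2} keeps the first two steps. It replaces the third with a polynomial
identity, which writes the difference of the two sides as $\sum_{u<v}(x_u-x_v)^2R_{u,v}$, where the
$R_{u,v}$ have non-negative coefficients, and then it applies the inequality for two distributions.

In this paper we apply the inequality for two distributions at the start, to each permutation
separately. It shows that when units are moved one by one from one exponent to another, the integral
of a convex function runs through a convex sequence. After averaging over the permutations this sequence
returns to its initial value once the two exponents have been interchanged, so in between it cannot
exceed that value. This observation replaces the pairing, the four sums and the polynomial identity.
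We also let the intermediate tuples be non-monotone. Transfers between neighbouring positions then
suffice, and since each of them changes a single partial sum, the construction of the chain reduces
to choosing one index.

The ingredients have precedents. Unit transfers go back to Muirhead \cite{Muirhead}, and
Lemma~\ref{lm:schur} is a lattice form of the classical fact that symmetric convex functions are
Schur-convex (see \cite[Section 3.C]{MOA}); we claim no novelty for its statement. Convexity properties
of expectations in the sizes of stochastically ordered groups of random variables were studied by
A.\ Di Crescenzo, E.\ Frostig and F.\ Pellerey \cite{DFP}, and N.\ B\"auerle and A.\ M\"uller \cite{BM}
compared risk portfolios by majorization of group sizes. Our contribution is the short route to
Theorem~\ref{th:main}. The proof relies on none of the cited results.

In Section 2 we recall the inequality for two distributions, with its proof. In Section 3 we
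deduce the Muirhead type inequality.

\section{The Ra\c{s}a type inequality for two distributions}

We use the standard notation for stochastic orders (see \cite{SS}). Let $\mu$ and $\nu$ be probability
distributions on $\R$ with finite first moments and with distribution functions $F_\mu$ and $F_\nu$.
The \emph{usual stochastic order} $\mu\lst\nu$ means that $F_\mu\geq F_\nu$. The \emph{convex order}
$\mu\lcx\nu$ means that $\int\varphi\,d\mu\leq\int\varphi\,d\nu$ for each convex
$\varphi\colon\R\to\R$. These integrals exist in $(-\infty,\infty]$, because $\varphi$ has an affine minorant.

The next lemma and its coupling proof come from \cite[Theorem 2.3]{KR1}.

\begin{lemma}\label{lm:two}
If $\mu\lst\nu$ and both distributions have finite first moments, then
\begin{equation}\label{eq:two}
\mu*\nu\lcx\tfrac12(\mu*\mu+\nu*\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $U_1,U_2$ be independent and uniform on $(0,1)$. Put $X_s=F_\mu^{-1}(U_s)$ and
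$Y_s=F_\nu^{-1}(U_s)$ for $s=1,2$, where $F^{-1}(u)=\inf\{x:F(x)\geq u\}$. Then $X_s\sim\mu$,
$Y_s\sim\nu$ and $X_s\leq Y_s$. If $\varphi$ is convex, then $x\mapsto\varphi(x+Y_2)-\varphi(x+X_2)$ is
non-decreasing. Comparing its values at $X_1$ and $Y_1$ gives
\[
\varphi(X_1+Y_2)+\varphi(Y_1+X_2)\leq\varphi(X_1+X_2)+\varphi(Y_1+Y_2),
\]
and it remains to take expectations.\qed
\end{proof}

\section{The Muirhead type inequality}

Let $\N_0=\{0,1,2,\dots\}$, let $k\in\N$, and let $e_1,\dots,e_k$ be the standard basis of $\R^k$.
We begin with the two notions which enter the theorem.

\begin{definition}
For distributions $\mu_1,\dots,\mu_k$, a tuple $r\in\N_0^k$ and a permutation $\pi$ of
$\{1,\dots,k\}$, put
\[
\mu^{(r)}_\pi=\mu_{\pi(1)}^{*r_1}*\dots*\mu_{\pi(k)}^{*r_k},
\qquad
\mu^{(r)}=\frac1{k!}\sum_\pi\mu^{(r)}_\pi,
\]
where a zeroth convolution power is the unit mass at $0$.
\end{definition}

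Here $r$ need not be monotone. Since convolution is commutative, rearranging the entries of $r$ only
rearranges the terms of the last sum, so $\mu^{(r)}$ is symmetric in $r$.

\begin{definition}
For non-increasing tuples $p,q\in\N_0^k$ we write $p\prec q$ if the numbers
$d_m=\sum_{l=1}^m(q_l-p_l)$ satisfy
\begin{equation}\label{eq:maj}
d_1,\dots,d_{k-1}\geq0\quad\text{and}\quad d_k=0.
\end{equation}
\end{definition}

\begin{lemma}\label{lm:schur}
Let $T\colon\N_0^k\to\R$ be a symmetric function such that
\begin{equation}\label{eq:convex}
2\,T(r+e_i+e_j)\leq T(r+2e_i)+T(r+2e_j)\qquad\text{for all }r\in\N_0^k\text{ and }i\neq j.
\end{equation}
Then $T(p)\leq T(q)$ whenever $p\prec q$.
\end{lemma}

\begin{proof}
Fix a non-increasing $p$. We show that $T(p)\leq T(q)$ for every $q\in\N_0^k$ satisfying
\eqref{eq:maj}, monotone or not, by induction on $d_1+\dots+d_k$. If this sum is $0$, then $q=p$.
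Otherwise let $m$ be the first index at which $d_m$ is largest. Then $m<k$ and
$d_{m-1}<d_m\geq d_{m+1}$ (with $d_0=0$), so
\[
q_m>p_m\geq p_{m+1}\geq q_{m+1}.
\]
Put $h=q_m-q_{m+1}\geq1$ and
\[
a_t=T(q-te_m+te_{m+1}),\qquad t=0,1,\dots,h.
\]
This sequence is convex by \eqref{eq:convex}, and $a_h=a_0$ by symmetry. Hence $a_1\leq a_0$.
Replacing $q$ with $q-e_m+e_{m+1}$ lowers the positive integer $d_m$ by one and changes no other $d_l$.
By the induction hypothesis, $T(p)\leq a_1\leq a_0=T(q)$.\qed
\end{proof}

The two lemmas give the theorem of Komisarski and Rajba.

\begin{theorem}[{\cite[Theorem 3.6]{KR1}}]\label{th:main}
Suppose that the probability distributions $\mu_1,\dots,\mu_k$ have finite first moments and that
$\mu_i\lst\mu_j$ or $\mu_j\lst\mu_i$ for all $i,j$. Then $p\prec q$ implies $\mu^{(p)}\lcx\mu^{(q)}$.
\end{theorem}

\begin{proof}
Every convex function on $\R$ is an increasing limit of convex Lipschitz functions (take the maximum
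of supporting lines at the first $n$ terms of an enumeration of the rationals). By monotone
convergence it is therefore enough to consider a convex Lipschitz $\varphi$. Then
\[
T(r)=\int\varphi\,d\mu^{(r)},\qquad r\in\N_0^k,
\]
is finite and symmetric. For any $r$, $\pi$ and $i\neq j$, apply Lemma~\ref{lm:two} to the distributions
$\mu_{\pi(i)}$, $\mu_{\pi(j)}$ and to the convex function $x\mapsto\int\varphi(x+z)\,\mu^{(r)}_\pi(dz)$.
The result is
\[
2\int\varphi\,d\mu_\pi^{(r+e_i+e_j)}\leq
\int\varphi\,d\mu_\pi^{(r+2e_i)}+\int\varphi\,d\mu_\pi^{(r+2e_j)}.
\]
Averaging over $\pi$ gives \eqref{eq:convex}, so $T(p)\leq T(q)$ by Lemma~\ref{lm:schur}.\qed
\end{proof}

\begin{remark}
The stochastic ordering and the normalization $\mu_l(\R)=1$ were used only through \eqref{eq:two}.
Hence the same proof gives $\mu^{(p)}\lcx\mu^{(q)}$ for any finite Borel measures $\mu_1,\dots,\mu_k$ with
finite first moments, each pair of which satisfies \eqref{eq:two}. This is the extension obtained in
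\cite[Theorem 3.7]{KR2}. Its hypothesis is stated there as equality of the total masses together with
$(F_{\mu_i}-F_{\mu_j})*(F_{\mu_i}-F_{\mu_j})\geq0$ for all $i,j$, which by \cite[Theorem 2.3]{KR2} is
equivalent to \eqref{eq:two} for each pair.
\end{remark}

\begin{example}
For $p=(1,1,1)$ and $q=(3,0,0)$ the induction in Lemma~\ref{lm:schur} reads
\[
T(3,0,0)\geq T(2,1,0)=T(1,2,0)\geq T(1,1,1),
\]
and it yields $\mu_1*\mu_2*\mu_3\lcx\frac13\bigl(\mu_1^{*3}+\mu_2^{*3}+\mu_3^{*3}\bigr)$.
The middle step is the case $h=1$. It shows why non-monotone tuples are admitted: no single transfer
between neighbouring positions leads from $(2,1,0)$ to $(1,1,1)$.
\end{example}

\end{document}
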